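\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal rigid sets of non-peripheral curves]{The minimal number of non-peripheral curves determining a hyperbolic cone surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hyperbolic cone surfaces of genus $g$ with $n\geq1$ cone points, cusps or geodesic boundaries, whose angles and lengths are free to vary. Apart from a few small surfaces, we prove that the lengths of $6g-6+3n$ non-peripheral simple closed curves are global coordinates on the Teichm\"uller space. This number is the dimension of the space, so it is optimal. It replaces the bound $12g-12+32n$ of Pan. We also find the optimal number when some of the boundary data are prescribed. For the five-holed sphere ten curves suffice, and for the two-holed torus no set of non-peripheral curves does.
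\vskip 10pt
\noindent Keywords: finite marked length spectral rigidity; Teichm\"uller space; hyperbolic cone surfaces; trace coordinates.\\
\noindent Mathematics Subject Classification (2020): 30F60, 32G15, 53C24.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a compact oriented surface of genus $g$ with $n$ boundary components. Throughout the paper $n\geq1$ and $3g-3+n\geq1$. In a \emph{hyperbolic cone metric} on $S$, each boundary component $\Delta$ is realized as a cone point of angle $\theta\in(0,\pi)$, a cusp, or a closed geodesic of length $l>0$. The \emph{boundary assignment} $\lambda(\Delta)$ is $-\theta$, $0$ or $l$, respectively. We write $\T_{g,n}$ or $\T(S)$ for the Teichm\"uller space of marked hyperbolic cone metrics, with the boundary assignments allowed to vary. It is a cell of dimension $6g-6+3n$.

\subsection{Length coordinates on Teichm\"uller space}
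The number of length functions needed to determine a hyperbolic surface is known when boundary curves may be used. It is $6g-5$ for a closed surface and $6g-6+3n$ for a surface with $n\geq 1$ geodesic boundaries. This is the work of Okumura, Schmutz \cite{Sch}, Sepp\"al\"a and Sorvali; see Luo \cite{Luo} for references and for a description of the image.

The problem changes if only non-peripheral curves may be measured, because all $n$ boundary assignments must then be recovered indirectly. For geodesic boundary, McShane and Parlier \cite{MP} showed that finitely many such curves determine the surface up to a finite ambiguity, and that the ambiguity does occur on the four-holed sphere. Pan \cite[Theorem A]{Pan} stated that $12g-12+32n$ non-peripheral curves determine a point of $\T_{g,n}$ when $g\geq1$, or when $g=0$ and $n\geq6$. We find the exact number.

\begin{theorema}
Suppose that $(g,n)\notin\{(0,4),(0,5),(1,2)\}$. There are $6g-6+3n$ non-peripheral simple closed curves on $S_{g,n}$ whose geodesic lengths define a homeomorphism from $\T_{g,n}$ onto an open subset of $\R^{6g-6+3n}$. The lengths of fewer curves never define an injective map.
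\end{theorema}

For example, the six-holed sphere needs $12$ curves, where the earlier bound is $180$. Theorem A covers every surface in Pan's statement except $S_{1,2}$, for which that statement fails (Theorem C).

\subsection{Partially prescribed boundary assignments}
Theorem A is the case $j=0$ of the following result, in which each known boundary assignment saves exactly one curve.

\begin{theoremb}
Let $J$ be a set of $j\leq n-1$ boundary components of $S_{g,n}$. Assume that $j=3$ if $(g,n)=(0,4)$, and that $j\geq1$ if $(g,n)=(0,5)$ or $(1,2)$. There are $6g-6+3n-j$ non-peripheral simple closed curves whose lengths, together with the boundary assignments on $J$, define a homeomorphism from $\T_{g,n}$ onto an open subset of $\R^{6g-6+3n}$. Whatever values are prescribed on $J$, fewer curves do not suffice to distinguish the metrics with those values.
\end{theoremb}

For $j=n-1$ the number is $6g-5+2n$, which is familiar from surfaces with fixed boundary data (compare \cite{Ha,NN}). In this case our construction is that of \cite[\S0]{Luo}, carried over to cone metrics. The new content is the range $j\leq n-2$. It rests on a way of attaching two unknown boundary components at the cost of three non-peripheral curves (Lemma \ref{lem:hole}(b)), and on a monotonicity property of the five-holed sphere (Proposition \ref{prop:eight}).

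\subsection{The three remaining surfaces}

\begin{theoremc}
\begin{enumerate}[(a)]
\item There are ten non-peripheral simple closed curves on $S_{0,5}$ whose lengths determine a point of $\T_{0,5}$. At least nine are necessary.
\item Each of $\T_{0,4}$ and $\T_{1,2}$ contains two distinct points at which every non-peripheral simple closed curve has the same length.
\end{enumerate}
\end{theoremc}

The five-holed sphere is excluded in \cite{Pan}. We do not decide whether its minimal number is nine or ten, and this is the only value left undetermined. The assertion about $S_{0,4}$ is due to \cite{MP}. Theorems A and C together show that the lengths of non-peripheral simple closed curves determine the metric if and only if $(g,n)\neq(0,4),(1,2)$.

Section \ref{sec:met} collects the facts we need about cone metrics and traces. In Section \ref{sec:attach} we show how to attach a pair of pants using three curves. Section \ref{sec:five} treats the five-holed sphere. Theorems A, B and C are proved in Section \ref{sec:proofs}.

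\section{Hyperbolic cone metrics and traces}\label{sec:met}

\subsection{Trace functions}
A \emph{curve} is the isotopy class of a homotopically non-trivial simple closed curve. It is \emph{peripheral} if it is parallel to a boundary component, and we then identify it with that component. Subsurfaces are compact, connected and $\pi_1$-injective, with negative Euler characteristic. We use the following standard facts.

\begin{proposition}[\cite{DP}, \cite{TWZ}, {\cite[\S\S2--4]{Pan}}]\label{prop:FN}
Let $X\in\T_{g,n}$.
\begin{enumerate}[(a)]
\item Each non-peripheral curve is represented by a unique simple closed geodesic avoiding the cone points. Distinct disjoint curves have disjoint representatives.
\item Fix a pants decomposition. The boundary assignments, together with the lengths and twists of the pants curves, identify $\T_{g,n}$ with $(-\pi,\infty)^n\times\R_+^{3g-3+n}\times\R^{3g-3+n}$.
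\item $X$ is determined by its boundary assignments together with the lengths of all non-peripheral curves.
\end{enumerate}
\end{proposition}

Part (c) follows from (b), since each twist can be read from lengths in the four-holed sphere or one-holed torus around the pants curve \cite[Lemma 3.2 and Case 1 of Theorem 4.1]{Pan}. We give $\T_{g,n}$ the topology of the Fenchel--Nielsen coordinates in (b). By (a), $X$ has a restriction $X|_Y$ to every subsurface $Y$.

Put $t_\gamma(X)=2\cosh(l/2)$ if the curve $\gamma$ is represented by a geodesic of length $l$. Put $t_\gamma(X)=2$ if $\gamma$ surrounds a cusp, and $t_\gamma(X)=2\cos(\theta/2)$ if it surrounds a cone point of angle $\theta$. Then $t_\gamma$ is always positive, and it is a strictly increasing function of the length or of the boundary assignment.

\begin{defi}
A set $\mathcal C$ of curves, peripheral or not, is \emph{rigid} if $X\mapsto(t_\gamma(X))_{\gamma\in\mathcal C}$ is injective on $\T(S)$.
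\end{defi}

\subsection{Trace identities}
For $U,V,W\in\SL$, with $[U,V]=UVU^{-1}V^{-1}$, we have the classical identities (see \cite{Go})
\begin{align}
\tr[U,V]&=\tr^2U+\tr^2V+\tr^2UV-\tr U\tr V\tr UV-2,\label{eq:comm}\\
\tr UVW+\tr UWV&=\tr U\tr VW+\tr V\tr UW+\tr W\tr UV\label{eq:sum}\\
&\qquad-\tr U\tr V\tr W.\notag
\end{align}
By the theorem of Vogt and Fricke, the trace of any word in $U,V$ is a polynomial in the traces of $U,V,UV$. Likewise, the trace of any word in $U,V,W$ is a polynomial in the \emph{seven traces} of $(U,V,W)$, by which we mean those of $U$, $V$, $W$, $UV$, $VW$, $UW$ and $UVW$.

Set
\[
\langle U,V,W\rangle=\tr UWV-\tr UVW .
\]
This is a non-zero alternating trilinear form on $M_2(\R)/\R I$. Since $U^{-1}=(\tr U)I-U$ for $U\in\SL$, it changes sign when one such argument is inverted. By \eqref{eq:sum}, if the seven traces of $(U,V,W)$ are negative, then
\begin{equation}\label{eq:pos}
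\tr UWV>0\qquad\text{and}\qquad\langle U,V,W\rangle>0.
\end{equation}
Let $D$ be the determinant form on the four-dimensional space $M_2(\R)$, normalized by $D(I,U,V,W)=\langle U,V,W\rangle$. It is unchanged when all four arguments are multiplied on the left, or on the right, by one element of $\SL$.

\begin{lemma}\label{lem:det}
Let $A,A'\in\SL$ and $B_1,\dots,B_4\in M_2(\R)$. Put $N=A^{-1}+A'^{-1}$ and $\delta_k=\tr A'B_k-\tr AB_k$.
\begin{enumerate}[(a)]
\item If $D(N,B_1,B_2,B_3)\neq0$ and $\delta_1=\delta_2=\delta_3=0$, then $A=A'$.
\item We have
\begin{multline*}
D(N,B_3,B_4,B_2)\,\delta_1-D(N,B_3,B_4,B_1)\,\delta_2\\
=-D(N,B_1,B_2,B_4)\,\delta_3+D(N,B_1,B_2,B_3)\,\delta_4 .
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
The linear form $\phi(B)=\tr((A'-A)B)$ satisfies
\[
\phi(N)=\tr A'A^{-1}-\tr AA'^{-1}=0.
\]
In (a) it therefore vanishes on a basis, and so $A'-A=0$. For (b), apply $\phi$ to the linear relation among the five vectors $N,B_1,\dots,B_4$ given by Cramer's rule.
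\end{proof}

\subsection{Holonomy}
The holonomy of a pair of pants with boundary traces $u,v,w$ is generated by the pairwise products of the reflections in three lines, whose unit normals have Lorentz products $-u/2$, $-v/2$, $-w/2$. This description is the same for cone points, cusps and geodesic boundaries. Hence the holonomy of $X$ can be chosen to depend continuously on the Fenchel--Nielsen coordinates. As $\pi_1(S)$ is free and $\T(S)$ is a cell, we may fix a continuous family of lifts
\[
\rho_X:\pi_1(S)\to\SL,\qquad X\in\T(S).
\]
For every curve $\gamma$ we have $|\tr\rho_X(\gamma)|=t_\gamma(X)>0$. In particular, \emph{the sign of $\tr\rho_X(\gamma)$ does not depend on $X$}.

\begin{lemma}\label{lem:hol}
\begin{enumerate}[(a)]
\item Let $U,V$ be the images under $\rho_X$ of standard generators of a subsurface. Then $\tr[U,V]>2$ if the subsurface is a pair of pants, and $\tr[U,V]<0$ if it is a one-holed torus.
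\item If $g=0$, the lifts can be chosen so that $\tr\rho_X(\gamma)=-t_\gamma(X)$ for every curve $\gamma$.
\item $X|_Y=X'|_Y$ if and only if the restrictions of $\rho_X$ and $\rho_{X'}$ to $\pi_1(Y)$ are conjugate in $\SL$.
\item Let $Y,Z$ be subsurfaces containing a common pair of pants, in which the base point lies. If $\pi_1(Y)$ and $\pi_1(Z)$ generate $\pi_1(S)$, then $X|_Y$ and $X|_Z$ determine $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U,V,UV$ represent the boundary curves of a pair of pants, then
\begin{equation}\label{eq:sign}
\tr U\,\tr V\,\tr UV<0 .
\end{equation}
For geodesic boundary this is due to Fricke and Klein (see \cite[Lemma 4]{Luo}). It holds in general because the signs do not depend on $X$.

(a) A pair of pants in $S$ has a non-peripheral boundary curve, whose trace exceeds $2$ in absolute value. The first claim follows from \eqref{eq:comm} and \eqref{eq:sign}. For the second, cut the torus along the first generator and apply \eqref{eq:sign} to $U$ and $VU^{-1}V^{-1}$.

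(b) Choose lifts of negative trace for free generators surrounding $n-1$ of the boundary components. Then use \eqref{eq:sign} and induction on the number of these components enclosed by $\gamma$.

(c) If $X|_Y=X'|_Y$, then after a conjugation the two restrictions agree up to sign. They agree exactly, because $\pi_1(Y)$ is generated by simple loops, whose two traces are non-zero and have the same sign. The converse follows from Proposition \ref{prop:FN}(c), or, if $Y$ is a pair of pants, from the fact that its boundary assignments determine it.

(d) Suppose that $X$ and $X'$ agree on $Y$ and on $Z$. The two conjugating matrices given by (c) differ by a matrix centralizing the group of the pair of pants. This group is irreducible by (a), so that matrix is $\pm I$. Hence $\rho_X$ and $\rho_{X'}$ are conjugate.
\end{proof}

Part (d) is the uniqueness statement in Luo's gluing lemma \cite[Lemma 1]{Luo}.

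\section{Attaching a pair of pants}\label{sec:attach}

\subsection{Generalized X-pieces}
A \emph{generalized X-piece} is a hyperbolic cone metric on $S_{0,4}$. Let $A,B,C$ be the images of standard generators, so that $A,B,C,ABC$ represent the boundary components. Denote the trace functions of these four curves by $a,b,c,d$. We call the curves represented by $AB,BC,AC$ a \emph{triple}, and denote their trace functions by $x,y,z$. Every non-peripheral curve of $S_{0,4}$ belongs to a triple. With the signs of Lemma \ref{lem:hol}(b), Fricke's relation among the seven traces \cite{Go,Luo} reads
\begin{equation}\label{eq:cubic}
\begin{split}
xyz={}&x^2+y^2+z^2+(ab+cd)x+(bc+ad)y+(ac+bd)z\\
&+a^2+b^2+c^2+d^2+abcd-4 .
\end{split}
\end{equation}
Its right side has a positive partial derivative in each of $a,b,c,d$.

\begin{lemma}\label{lem:X}
The map $(a,b,c,d,x,y,z)$ is a homeomorphism from $\T_{0,4}$ onto the set of positive solutions of \eqref{eq:cubic} with $x>2$. A triple together with any three boundary components is rigid.
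\end{lemma}

\begin{proof}
The seven traces determine all traces, so the map is injective. The last assertion then follows from the monotonicity of the right side of \eqref{eq:cubic}.

For surjectivity, fix $a,b,c,d>0$ and $x=\mu+\mu^{-1}$ with $\mu>1$. A positive solution satisfies $xyz>y^2+z^2$, that is, $\mu^{-1}<z/y<\mu$. Once the ratio $z/y$ is fixed in this interval, \eqref{eq:cubic} takes the form $k_2y^2=k_1y+k_0$ with all $k_i>0$, and has exactly one positive root. So it suffices to realize every ratio.

Glue two pairs of pants with the given boundary traces, and normalize $AB=-\operatorname{diag}(\mu,\mu^{-1})$. The off-diagonal entries of $B$ and $C$ are non-zero by Lemma \ref{lem:hol}(a). From $A=(AB)B^{-1}$ we get $A_{12}=\mu B_{12}$ and $A_{21}=\mu^{-1}B_{21}$. A twist by $\tau$ multiplies $C_{12}$ by $e^\tau$ and $C_{21}$ by $e^{-\tau}$. Hence $z/y=\tr AC/\tr BC$ tends to $\mu^{\mp1}$ as $\tau\to\pm\infty$, and takes every intermediate value.

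Finally, the solution set is a six-dimensional manifold, so the continuous bijection is a homeomorphism by invariance of domain.
\end{proof}

\subsection{Adding a boundary component}

\begin{lemma}\label{lem:hole}
Let $S=Y\cup P$, where $P$ is a pair of pants with boundary $\xi,\Delta,\Delta'$, attached to the subsurface $Y$ along $\xi$.
\begin{enumerate}[(a)]
\item There are two non-peripheral curves whose traces, together with $t_\Delta(X)$ and $X|_Y$, determine $X$.
\item If $\chi(Y)\leq-2$, there are three non-peripheral curves whose traces, together with $X|_Y$, determine $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a pants decomposition of $Y$, and let $P_1$ be the pair of pants adjacent to $\xi$. When we form a union of pairs of pants, we glue them only along the curves that are named, and push their other boundary curves slightly inwards.

(a) Complete $\xi$ to a triple in the four-holed sphere $Z=P_1\cup P$, and take the two new curves. The restriction $X|_Y$ gives the traces of $\xi$ and of two boundary components of $Z$, and $t_\Delta$ gives a third. Lemma \ref{lem:X} determines $X|_Z$, and Lemma \ref{lem:hol}(d) determines $X$.

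(b) Since $\chi(Y)\leq-2$, there is a pair of pants $P_2\neq P_1$ of $Y$ adjacent to $P_1$ along a curve $\omega$. Join $\omega$ to $\Delta$ by a simple arc $\sigma\subset P_1\cup P$ crossing $\xi$ once. Let $Z$ be a regular neighbourhood of $P_2\cup\sigma\cup\Delta$. It is a four-holed sphere in which $\omega$ is non-peripheral. Its boundary consists of the other two boundary curves of $P_2$, the curve $\Delta$, and a curve $\nu$.

The curve $\nu$ separates $\omega$ and $\Delta$ from the other two boundary components of $P_1\cup P$. It is therefore non-peripheral in $P_1\cup P$, and hence in $S$. Take $\nu$ and two curves completing $\omega$ to a triple in $Z$.

Now $X|_Y$ and these three curves give the traces of a triple of $Z$ and of all its boundary components except $\Delta$. By Lemma \ref{lem:X} they determine $X|_Z$. Both $Y$ and $Z$ contain $P_2$. Moreover, $\pi_1(S)$ is generated by $\pi_1(Y)$ and the loop which follows $\sigma$, goes around $\Delta$ and returns. This loop lies in $Z$, so Lemma \ref{lem:hol}(d) applies.
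\end{proof}

\subsection{Adding a handle}

\begin{lemma}\label{lem:handle}
Let $S=Y\cup P$, where the pair of pants $P$ is attached to the subsurface $Y$ along two boundary curves $\xi,\xi'$. There are three non-peripheral curves whose traces, together with $X|_Y$, determine $X$.
\end{lemma}

\begin{proof}
Choose a pair of pants $P_1\subset Y$ with boundary $\xi,\xi',\omega$. Choose a simple closed curve $\alpha\subset P_1\cup P$ crossing each of $\xi,\xi'$ once, and put the base point at $\alpha\cap\xi$. Then $\pi_1(Y)$ and $\alpha$ generate $\pi_1(S)$.

Join the base point to $\omega$ by a simple arc in $P_1$ which is otherwise disjoint from $\alpha$. Let $w$ be the corresponding loop around $\omega$, oriented so that $\alpha w$ is homotopic to a simple curve. The three curves $\alpha$, $\alpha\xi$ and $\alpha w$ are simple. They are non-peripheral, since each crosses $\xi'$ once.

Let $A,U,W$ be the images of $\alpha,\xi,w$ under $\rho_X$. Lemma \ref{lem:hol}(a) gives $\tr[U,A]<0$ and $\tr[U,W]>2$. We claim that $D(A^{-1},I,U,W)\neq0$. The matrices $I,U,W$ are independent, since $U$ and $W$ do not commute. So if the claim failed, then $A^{-1}$, and hence $A$, would lie in their span. This would give $UA-AU=k(UW-WU)$ for some $k\in\R$. Taking determinants, we would get
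\[
2-\tr[U,A]=k^2\,(2-\tr[U,W]),
\]
where the left side is positive and the right side is not. This proves the claim.

By connectedness, $D(A^{-1},I,U,W)$ has constant sign on $\T(S)$. Suppose that $X$ and $X'$ agree on $Y$ and on the three curves. Conjugate $\rho_{X'}$ so that it equals $\rho_X$ on $\pi_1(Y)$, and let $A'=\rho_{X'}(\alpha)$. Then $D(A^{-1}+A'^{-1},I,U,W)\neq0$, and Lemma \ref{lem:det}(a) gives $A=A'$.
\end{proof}

\section{The five-holed sphere}\label{sec:five}

We regard $S_{0,5}$ as a sphere with marked points $1,\dots,5$, and write $p_i$ for the trace function of the $i$th boundary component. An \emph{edge} $ij$ is a simple arc joining two distinct marked points and avoiding the others. The boundary of a regular neighbourhood of $ij$ is a non-peripheral curve $\gamma_{ij}$, with trace function $t_{ij}$. Two metrics \emph{agree off $ij$} if they have the same restriction to the four-holed sphere bounded by $\gamma_{ij}$.

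A \emph{triangle} $ijk$ is an embedded closed disc bounded by three edges and containing no further marked point. An edge \emph{leaves the triangle at $i$} if it meets the triangle exactly in $i$. The complement of the triangle contains an edge $lm$, unique up to isotopy. The curve $\gamma_{lm}$ bounds a four-holed sphere $Y_{ijk}$ with boundary traces $p_i,p_j,p_k,t_{lm}$, in which $\gamma_{ij},\gamma_{jk},\gamma_{ik}$ is a triple.

In the \emph{square model}, the points $1,2,3,4$ are the consecutive vertices of a square in the plane, and $5$ is the point at infinity. For $i,j\leq4$ the edge $ij$ is the straight segment, and $i5$ is the ray from $i$ pointing away from the centre. Put the base point at the centre. Let $A_1,\dots,A_4$ be the images under $\rho_X$ of the loops around the vertices along the half-diagonals, with
\[
A_1A_2A_3A_4A_5=I,
\]
where $A_5$ surrounds $5$. Then $A_iA_j$ represents $\gamma_{ij}$ for $i<j\leq4$, and the product $A_1A_2A_3A_4$ with the factor $A_i$ deleted represents $\gamma_{i5}$. We use the lifts of Lemma \ref{lem:hol}(b), so every curve has negative trace.

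\subsection{Exchange paths}
Let $ijk$ be a triangle and $X\in\T_{0,5}$. The \emph{exchange path} of $X$ along the side $ij$ of this triangle is the set of metrics which agree with $X$ off $ij$ and have the same values of $t_{ik}$ and $t_{jk}$.

In the Fenchel--Nielsen coordinates of $\{\gamma_{ij},\gamma_{lm}\}$, only $p_i$, $p_j$ and the twist along $\gamma_{ij}$ vary on this set. By Lemma \ref{lem:X}, it is homeomorphic to the set of positive pairs $(p_i,p_j)$ solving the equation \eqref{eq:cubic} of $Y_{ijk}$, the other five variables being fixed. Thus it is a path parametrized by $p_i$ in an interval $(0,p^*)$, and $dp_j/dp_i<0$ along it. In particular, $p_i$ can be lowered to any positive value.

\begin{lemma}\label{lem:exchange}
On an exchange path along the side $ij$ of a triangle $ijk$, we have $dt_e/dp_i>0$ for every edge $e$ leaving the triangle at $i$, and $dt_e/dp_i<0$ for every edge $e$ leaving it at $j$.
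\end{lemma}

\begin{proof}
We first derive a formula in the square model. For metrics which agree off $12$, normalize the holonomies so that $A_1A_2$, $A_3$ and $A_4$ are constant. Let $M$ be $A_3$ or $A_3A_4$, and put $M^*=(MA_1A_2)^{-1}$. Then $M$ and $M^*$ are constant, and $A_2M^*=(MA_1)^{-1}$. Hence $\tr A_2M$ and $\tr A_2M^*$ are constant on an exchange path along $12$. Here the triangle is $123$ if $M=A_3$, and $125$ if $M=A_3A_4$.

The seven traces of $(M,A_2,M^*)$ are those of
\[
M,\quad A_2,\quad A_1A_2M,\quad A_2M,\quad A_1M,\quad A_1A_2,\quad A_1 .
\]
All of them are negative, so \eqref{eq:pos} gives
\begin{equation}\label{eq:den}
D(A_2^{-1},M,M^*,I)=-\langle M,A_2,M^*\rangle<0 .
\end{equation}
Let $B$ be a constant matrix. Apply Lemma \ref{lem:det}(b) to the values of $A_2$ at two points of the path, with $(B_1,\dots,B_4)=(M,M^*,I,B)$. Letting one point tend to the other, we obtain
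\begin{equation}\label{eq:der}
\frac{d\,\tr A_2B}{d\,\tr A_2}=\frac{D(A_2^{-1},M,M^*,B)}{D(A_2^{-1},M,M^*,I)} .
\end{equation}

Now take $M=A_3$ and $B=A_3A_4$, so that the left side of \eqref{eq:der} is $dt_{15}/dp_2$. Multiplying the four arguments on the left by $A_3^{-1}$, we find
\begin{align*}
D(A_2^{-1},A_3,M^*,A_3A_4)
&=D\big((A_2A_3)^{-1},I,A_3^{-1}M^*,A_4\big)\\
&=-\langle A_2A_3,\;A_3^{-1}M^*,\;A_4^{-1}\rangle\\
&=\tr(A_2M^*A_4^{-1})-\tr(A_2A_3A_4^{-1}A_3^{-1}M^*)\\
&=\tr(A_1A_4A_3)-\tr(A_3^{-1}A_2A_3\,A_5).
\end{align*}
The seven traces of $(A_1,A_3,A_4)$ are negative, so $\tr(A_1A_4A_3)>0$ by \eqref{eq:pos}. A half twist carries the standard generators to the standard generators
\[
A_1,\quad A_3,\quad A_3^{-1}A_2A_3,\quad A_4,\quad A_5 .
\]
The product of two distinct standard generators is represented by a simple curve, so $\tr(A_3^{-1}A_2A_3\,A_5)<0$. The numerator in \eqref{eq:der} is therefore positive. By \eqref{eq:den} we get $dt_{15}/dp_2<0$, and hence $dt_{15}/dp_1>0$.

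This is the first assertion for the triangle $123$ and the edge $15$. The complement of any triangle is a disc with two marked points. Hence any triangle $ijk$ with an edge leaving it at $i$ is carried to this configuration by a homeomorphism, possibly reversing orientation. Homeomorphisms act on $\T_{0,5}$ by pulling back metrics, so the first assertion holds in general. The second follows by exchanging $i$ and $j$, since $dp_j/dp_i<0$.
\end{proof}

From now on all edges are those of the square model.

\begin{lemma}\label{lem:four}
Suppose that $X$ and $X'$ agree off $12$, and put $\delta_e=t_e(X')-t_e(X)$. There are positive numbers $c_e$, depending on $X$ and $X'$, such that
\begin{equation}\label{eq:four}
c_{23}\,\delta_{23}+c_{13}\,\delta_{13}=c_{15}\,\delta_{15}+c_{25}\,\delta_{25}.
\end{equation}
If these four differences vanish, then $X=X'$.
\end{lemma}

\begin{proof}
Normalize the holonomies as in the previous proof, and set
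\[
B_{23}=A_3,\quad B_{13}=(A_3)^*,\quad B_{15}=A_3A_4,\quad B_{25}=(A_3A_4)^* .
\]
These matrices are the same for $X$ and $X'$, and $\tr A_2B_e=-t_e$ for each of the four edges. The edges $15$ and $25$ leave the triangle $123$ at $1$ and $2$, respectively. The edges $13$ and $23$ leave the triangle $125$ at $1$ and $2$, respectively. By Lemma \ref{lem:exchange}, \eqref{eq:den} and \eqref{eq:der}, at every point of $\T_{0,5}$ we have
\begin{align*}
D(A_2^{-1},B_{23},B_{13},B_{15})&>0, & D(A_2^{-1},B_{23},B_{13},B_{25})&<0,\\
D(A_2^{-1},B_{15},B_{25},B_{13})&>0, & D(A_2^{-1},B_{15},B_{25},B_{23})&<0 .
\end{align*}
Adding the inequalities at $X$ and $X'$, we may replace $A_2^{-1}$ by $N=A_2^{-1}+A_2'^{-1}$. Both assertions now follow from Lemma \ref{lem:det}, applied with $(B_1,\dots,B_4)=(B_{23},B_{13},B_{15},B_{25})$.
\end{proof}

\subsection{Eight curves}

\begin{proposition}\label{prop:eight}
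Let $X\neq X'$ be points of $\T_{0,5}$ such that $t_e(X)=t_e(X')$ for the eight edges
\[
e=12,\ 13,\ 23,\ 34,\ 15,\ 25,\ 35,\ 45 .
\]
Then
\[
\big(p_3(X')-p_3(X)\big)\big(p_5(X')-p_5(X)\big)>0 .
\]
In particular, these eight curves together with the boundary component $5$ form a rigid set.
\end{proposition}

\begin{proof}
Suppose that the product is not positive. Exchanging $X$ and $X'$ if necessary, we may assume that $p_3(X')\leq p_3(X)$ and $p_5(X)\leq p_5(X')$. We deform both metrics, using the triangle $345$, until they agree off $12$.

Move $X$ on its exchange path along $34$ to the point $Z$ with $p_3(Z)=p_3(X')$. This does not change $p_5$, $t_{12}$, $t_{15}$, $t_{25}$, $t_{34}$, $t_{35}$ or $t_{45}$. The edges $13$ and $23$ leave the triangle at $3$. So by Lemma \ref{lem:exchange}, both $t_{13}$ and $t_{23}$ strictly decrease, unless $Z=X$.

Move $X'$ on its exchange path along $45$ to the point $Z'$ with $p_5(Z')=p_5(X)$. This does not change $p_3$, $t_{12}$, $t_{13}$, $t_{23}$, $t_{34}$, $t_{35}$ or $t_{45}$. The edges $15$ and $25$ leave the triangle at $5$. So both $t_{15}$ and $t_{25}$ strictly decrease, unless $Z'=X'$.

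The metrics $Z$ and $Z'$ have the same values of $t_{34},t_{35},t_{45}$ and of $p_3,p_5,t_{12}$. By Lemma \ref{lem:X} they agree on $Y_{345}$, that is, off $12$. The differences $\delta_e=t_e(Z')-t_e(Z)$ satisfy
\begin{align*}
\delta_e&=t_e(X)-t_e(Z)\geq0 &&\text{for } e=13,\ 23,\\
\delta_e&=t_e(Z')-t_e(X')\leq0 &&\text{for } e=15,\ 25 .
\end{align*}
By \eqref{eq:four}, all four of them vanish. It follows that $Z=X$ and $Z'=X'$, and also that $Z=Z'$ by Lemma \ref{lem:four}. This contradicts $X\neq X'$.
\end{proof}

\section{Minimal rigid sets}\label{sec:proofs}

\subsection{The general case}
Call a pair $(S,J)$ \emph{admissible} if it satisfies the hypotheses of Theorem B. Note that $6g-6+3n=3|\chi(S)|$.

\begin{theorem}\label{thm:rigid}
If $(S,J)$ is admissible, then $S$ has a rigid set of at most $3|\chi(S)|$ curves whose peripheral members are exactly the elements of $J$.
\end{theorem}

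\begin{proof}
We argue by induction on $|\chi(S)|$. On $S_{1,1}$, take two standard generators and their product; their traces determine all traces. On $S_{0,4}$, use Lemma \ref{lem:X}. For the other surfaces there are three cases.

\vskip 6pt
\textbf{Case} 1. $n=1$ and $g\geq2$. Here $J$ is empty. Consider subsurfaces
\[
S_{g-1,1}\subset S_{g-1,2}\subset S_{g,1},
\]
each obtained from the previous one by attaching a pair of pants. Start with the rigid set of $S_{g-1,1}$, and enlarge it first by Lemma \ref{lem:hole}(a) and then by Lemma \ref{lem:handle}. This adds six curves. One of them is a boundary component of $S_{g-1,2}$, but it is non-separating in $S$. So all the curves are non-peripheral in $S$.

\vskip 6pt
\textbf{Case} 2. $n\geq2$ and $j=n-1$. Choose boundary components $\Delta\in J$ and $\Delta'\notin J$, and write $S=Y\cup P$ as in Lemma \ref{lem:hole}. The subsurface $Y$ is not a pair of pants, and $J\setminus\{\Delta\}$ consists of all its boundary components but one. Hence $(Y,J\setminus\{\Delta\})$ is admissible. Enlarge its rigid set by $\Delta$ and the two curves of Lemma \ref{lem:hole}(a).

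\vskip 6pt
\textbf{Case} 3. $n\geq2$ and $j\leq n-2$. Admissibility excludes $S_{0,4}$ and $S_{1,2}$, so $\chi(S)\leq-3$. Choose $\Delta,\Delta'\notin J$, and write $S=Y\cup P$ as in Lemma \ref{lem:hole}. Then $\chi(Y)\leq-2$.

Suppose that $(Y,J)$ or $(Y,J\cup\{\xi\})$ is admissible. Enlarge the corresponding rigid set by the three curves of Lemma \ref{lem:hole}(b). Since $\xi$ is non-peripheral in $S$, the peripheral members of the resulting set are the elements of $J$.

The pair $(Y,J)$ fails to be admissible only when $Y$ is $S_{1,2}$ or $S_{0,5}$ and $j=0$, or when $Y$ is $S_{0,4}$ and $j\in\{1,2\}$. In these situations $(Y,J\cup\{\xi\})$ is admissible, unless $Y=S_{0,4}$ and $j=1$. What remains is $S=S_{0,5}$ with $j=1$, and this is Proposition \ref{prop:eight}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
By Proposition \ref{prop:FN}(b), the metrics with prescribed boundary assignments on $J$ form a cell of dimension $6g-6+3n-j$. By invariance of domain, this cell has no continuous injection into a Euclidean space of smaller dimension. This proves the lower bound. It also shows that the set in Theorem \ref{thm:rigid} has exactly $6g-6+3n-j$ non-peripheral members.

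The lengths of these curves and the boundary assignments on $J$ define a continuous injection from $\T_{g,n}$ into $\R^{6g-6+3n}$. By invariance of domain again, it is a homeomorphism onto an open set. This proves Theorem B, and Theorem A is the case $J=\emptyset$.
\end{proof}

\subsection{The three remaining surfaces}

\begin{proof}[Proof of Theorem C]
(a) Take the ten edges of the square model, and suppose that $X\neq X'$ give the same traces to all of them. Apply Proposition \ref{prop:eight} to the four rotations of the square. It shows that the five differences $p_i(X')-p_i(X)$ are non-zero and have the same sign.

Now consider the equation \eqref{eq:cubic} of $Y_{125}$. The variables $t_{12},t_{15},t_{25},t_{34}$ take the same values at $X$ and $X'$, while $p_1,p_2,p_5$ all increase or all decrease. This contradicts the monotonicity of the right side. Hence the ten curves form a rigid set. At least nine are needed because $\dim\T_{0,5}=9$.

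(b) It suffices to find a homeomorphism $\iota$ which fixes every non-peripheral curve and exchanges two boundary components. Indeed, if $X$ gives these two components different assignments, then $X$ and $\iota^*X$ are the required points. The well-known hyperelliptic involutions have this property (see \cite[\S3.4]{FM}), and we recall why. Let $T=\R^2/\mathbb Z^2$.

Regard $S_{0,4}$ as $T/\{\pm1\}$ with its four branch points marked. Non-peripheral curves are classified by their slopes, so the translation by $(1/2,0)$ fixes all of them. It exchanges the marked points in pairs.

Regard $S_{1,2}$ as $T$ with the marked points $\pm(1/4,1/4)$, and let $\iota=-1$. It exchanges the marked points and preserves the three curves $\{x=0\}$, $\{y=0\}$ and $\{x=1/2\}$. The Dehn twists along these curves generate the pure mapping class group, so $\iota$ commutes with that group. Every non-peripheral curve is the image, under a pure mapping class, of $\{x=0\}$ or of the boundary of a regular neighbourhood of $\{x=0\}\cup\{y=0\}$. Both of these are fixed by $\iota$, and hence so is every non-peripheral curve.
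\end{proof}

The two metrics in (b) have different boundary assignments. The example therefore does not affect the statements of \cite{Pan} in which these assignments are fixed.

\end{document}
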